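\documentclass[english,final]{revtex4}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{babel}
\begin{document}
\title{Dispersive Three-Loop Calculations: Self-Energies with Arbitrary Masses as Two-Fold Integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Precision electroweak physics needs self-energies with many different masses beyond two loops. Sub-loop insertions are known to reduce the three-loop ladder family to two-dimensional integrals, but they leave out the Mercedes and non-planar families. In this paper, we insert a two-loop forward amplitude instead of a one-loop function. For all three families, with arbitrary masses and at every order in $\epsilon$, the basic integrals become convergent two-fold integrals of one-loop type kernels. For the non-planar graph with eight masses in four dimensions, we obtain an explicit two-fold integral of one-loop hexagons, that is, of polylogarithms of weight three.
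\end{abstract}
\maketitle

\section{Introduction}

Parity-violation experiments such as MOLLER \cite{MOLLER} and P2 \cite{P2} test the Standard Model at a level where two-loop corrections matter, and future $Z$ factories will require a further order. The main obstacle is the number of mass scales. It is therefore useful to perform most loop integrations analytically, for arbitrary masses, and to leave as few as possible for numerical work.

Aleksejevs and Barkanova \cite{AB} replace a sub-loop by a dispersive integral over an effective propagator. Their result for the equal-mass two-loop self-energy with a triangle insertion is a two-fold integral of one-loop functions. For general masses, this graph also has a one-dimensional representation \cite{BB}. At three loops, Ghinculov \cite{Ghinculov} and Bauberger, Freitas and Wiegand \cite{TVID} reduced the ladder and its descendants to at most two integrations. Ref.~\cite{TVID} leaves the Mercedes and non-planar topologies open. The non-planar graph contains no bubble or triangle that could be inserted. Three-loop self-energies can be evaluated by differential equations \cite{Martin,Dubovyk,AMFlow}, and the general representation of Huang, Huang and Ma \cite{HHM} writes them as integrals of one-loop-like functions over five parameters. We know of no two-fold representation of the non-planar graph.

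In this paper, we show that two integrations suffice for all three families. The general result is Eq.~(\ref{main}). It holds to all orders in $\epsilon$ at $D=2-2\epsilon$, and dimension shifts extend it to all tensor integrals at $D=4-2\epsilon$ for generic masses. For the non-planar scalar graph we also prove a formula directly in four dimensions, Eq.~(\ref{np}), whose integrand is polylogarithmic.

The derivation has two steps. First, we open one loop and put the opened line on shell. This is in the spirit of loop-tree duality \cite{LTD} (see \cite{Berghoff} for a different parametric version), but we use the signed decomposition of a simplex into cones due to Varchenko and Lawrence \cite{Varchenko,Lawrence}. The remaining two-loop amplitude then keeps a Schwinger representation. Second, we write this amplitude as one integral of a one-loop kernel. The massless conformal prototype of this step is the relation between the double box and the hexagon \cite{PSV}, and a related quadric fibration of massive planar two-loop graphs is described in \cite{DHV}.

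\section{Sub-Loop Insertion}

\subsection{The three graphs}

After partial fractioning, every one-particle irreducible three-loop self-energy is a combination of integrals in the ladder, Mercedes and non-planar families \cite{CT,Martin}. Table~\ref{graphs} defines their graphs. In each graph we choose a cycle, and we number the lines so that the cycle consists of the lines $1,\dots,r$.

The cycles are chosen so that deleting any one of their lines leaves a two-loop graph of the same simple form. It has two trivalent vertices, joined by a single \emph{central line} and by two chains, which we call the \emph{sides}. It may also have one \emph{bridge}, which carries no loop momentum.

\begin{table}[h]
\begin{ruledtabular}
\begin{tabular}{lllll}
Graph & Deleted line & Central line & Sides & Bridge\\
\hline
Ladder, $p$ at 1 and 4, cycle 1-2-3-1 & (12) or (13) & (56) & 5-4-6, 5-2-3-6 & the other\\
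(12)(13)(23)(25)(36)(45)(46)(56) & (23) & (56) & 5-4-6, 5-2-1-3-6 & none\\
\hline
Mercedes, $p$ at 1 and 2, cycle 1-4-5-2-3-1 & (13) or (14) & (56) & 5-4-6, 5-2-3-6 & the other\\
(13)(14)(23)(25)(36)(45)(46)(56) & (23) or (25) & (46) & 4-5-6, 4-1-3-6 & the other\\
 & (45) & (36) & 3-1-4-6, 3-2-5-6 & none\\
\hline
Non-planar, $p$ at 5 and 6, cycle 1-2-3-4-1 & (12) & (34) & 3-5-1-4, 3-2-6-4 & none\\
(12)(23)(34)(41)(15)(26)(35)(46) & others by rotation & & & \\
\end{tabular}
\end{ruledtabular}
\caption{The three graphs, with each line given by its two vertices, and the two-loop graphs obtained by deleting a line of the cycle.}
\label{graphs}
\end{table}

With $s=p^2$ and measure $d^Dk/(i\pi^{D/2})$ for each loop, the integral of $\prod_{\ell=1}^8(m_\ell^2-k_\ell^2)^{-1}$ is
\begin{equation}
I(D;s,m_\ell^2)=\int_{\alpha_\ell>0}d^8\alpha\;\mathcal U^{-D/2}\exp\Big(-\sum_\ell\alpha_\ell m_\ell^2+s\mathcal R\Big).
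\label{schw}
\end{equation}
Here $\mathcal U=\det\mathcal M$, where $\mathcal M$ is the $3\times3$ matrix of the form $\sum_\ell\alpha_\ell J_\ell^2$ on loop currents $J$. The function $\mathcal R$ is the minimum of the same form over currents that carry one unit between the external vertices. These definitions make sense whenever $\mathcal M$ is positive definite, even if some $\alpha_\ell$ are negative. For positive $\alpha_\ell$ we have $0\le\mathcal R\le\sum_\ell\alpha_\ell$.

We work with complex parameters in the domain
\begin{equation}
0<\Re s<\Re m_\ell^2\quad(1\le\ell\le8),\qquad
\Re\,(m_{\ell+1}^2-m_\ell^2)>\Re s\quad(1\le\ell<r).
\label{dom}
\end{equation}
There, by power counting, Eq.~(\ref{schw}) converges and is holomorphic for $1\le\Re D\le4$.

The imaginary parts in Eq.~(\ref{dom}) are unrestricted, so this domain gives access to all physical values. For arbitrary real $s$ and $m_\ell^2$, homogeneity gives
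\begin{equation}
I(D;s,m_\ell^2-i0)=\lim_{\eta\to0^+}i^{\,8-3D/2}\,I\big(D;\,is+\eta,\;im_\ell^2+2\ell\eta\big),
\label{phys}
\end{equation}
and the arguments on the right satisfy Eq.~(\ref{dom}). This limit is the Feynman prescription, because $\sum_\ell2\ell\alpha_\ell-\mathcal R>0$. As usual, it exists as a distribution, and pointwise away from Landau singularities. In particular, it applies both below and above thresholds.

Below, $c$ and $C$ are positive constants that may change from line to line. They are locally uniform in $D$, $s$ and the masses, and do not depend on integration variables.

\subsection{Opening the cycle}

Since $\theta(\alpha)+\theta(-\alpha)=1$, the following sum telescopes:
\begin{equation}
\sum_{j=1}^r(-1)^{j-1}\prod_{\ell<j}\theta(-\alpha_\ell)\prod_{j<\ell\le r}\theta(\alpha_\ell)
=\prod_{\ell\le r}\theta(\alpha_\ell)-(-1)^r\prod_{\ell\le r}\theta(-\alpha_\ell).
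\end{equation}
We multiply this by $\prod_{\ell>r}\theta(\alpha_\ell)$ and restrict to $\mathcal M>0$. The first term on the right is unaffected by the restriction. The second vanishes, because $\mathcal M$ takes the value $\alpha_1+\dots+\alpha_r$ on the unit current around the cycle. Thus, almost everywhere,
\begin{equation}
\prod_{\ell=1}^8\theta(\alpha_\ell)=\theta(\mathcal M>0)\sum_{j=1}^r(-1)^{j-1}\prod_{\ell<j}\theta(-\alpha_\ell)\prod_{\ell>j}\theta(\alpha_\ell).
\label{cones}
\end{equation}
In the $j$-th term, $\alpha_j$ is constrained only by $\mathcal M>0$. This will allow us to integrate it out.

Fix $j$, and let $q$ be the momentum of line $j$. We route $q$ around the cycle and $p$ along a path that avoids line $j$. Every other line has momentum
\begin{equation}
k_\ell=n_\ell\cdot(k_1,k_2)+o_\ell,\qquad o_\ell=u_\ell\,p+z_\ell\,q,\qquad u_\ell,z_\ell\in\{0,\pm1\},
\end{equation}
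where $z_\ell\ne0$ exactly on the cycle. The vector $n_\ell$ is $(1,0)$ on the first side, $(0,1)$ on the second side, $(1,-1)$ on the central line and zero on a bridge. With sums over $\ell\ne j$, define
\begin{equation}
M=\sum_\ell\alpha_\ell n_\ell n_\ell^T,\quad U=\det M,\quad
B_x=\sum_\ell\alpha_\ell x_\ell n_\ell,\quad
R_{xy}=\sum_\ell\alpha_\ell x_\ell y_\ell-B_x^TM^{-1}B_y,
\end{equation}
for $x,y\in\{u,z\}$. The Schur complement of $M$ in $\mathcal M$ is $\tau=\alpha_j+R_{zz}$. Hence $\mathcal M>0$ means $M>0$ and $\tau>0$, and
\begin{equation}
\mathcal U=\tau U,\qquad \mathcal R=R_{uu}-R_{uz}^2/\tau .
\end{equation}

The Schwinger exponent of the two-loop forward amplitude, with $p^2=s$, $q^2=m_j^2$ and $p\cdot q=w$, is
\begin{equation}
V_j(w)=\sum_{\ell\ne j}\alpha_\ell m_\ell^2-sR_{uu}-2wR_{uz}-m_j^2R_{zz}
=\sum_{\ell\ne j}\alpha_\ell(m_\ell^2-o_\ell^2)+B^TM^{-1}B,
\label{V}
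\end{equation}
where $B=B_up+B_zq$. In these variables, the exponent in Eq.~(\ref{schw}) is $-V_j(0)-\tau m_j^2-sR_{uz}^2/\tau$. We linearize the last term with
\begin{equation}
e^{-sR_{uz}^2/\tau}=\sqrt{\frac{\tau}{\pi s}}\int_{-\infty}^\infty d\nu\;e^{-\tau\nu^2/s+2i\nu R_{uz}}
\end{equation}
and integrate over $\tau>0$. This gives
\begin{equation}
I=\frac{\Gamma\big(\frac{3-D}2\big)}{\sqrt{\pi s}}\sum_{j=1}^r(-1)^{j-1}\int_{-\infty}^\infty d\nu\,\Big(m_j^2+\frac{\nu^2}s\Big)^{\frac{D-3}2}A_j(\nu),
\qquad
A_j(\nu)=\int_{\Omega_j}d^7\alpha\;U^{-D/2}e^{-V_j(i\nu)} .
\label{cut}
\end{equation}
The region $\Omega_j$ is defined by $\alpha_\ell<0$ for $\ell<j$, $\alpha_\ell>0$ for $\ell>j$, and $M>0$. All powers are on their principal branches. We justify the order of integration in Sec.~\ref{conv}.

Eq.~(\ref{cut}) is a dispersive insertion in the variable $p\cdot q$. As a check of signs and normalization, the same steps for the one-loop two-point function give
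\begin{equation}
B_0=\frac{\Gamma\big(\frac{3-D}2\big)}{\sqrt{\pi s}}\int_{-\infty}^\infty d\nu\,
\frac{(m_1^2+\nu^2/s)^{(D-3)/2}}{m_2^2-m_1^2-s+2i\nu}+(m_1\leftrightarrow m_2).
\end{equation}
At $D=1$ the residues add up to $\sqrt\pi\,(m_1+m_2)/\{m_1m_2[(m_1+m_2)^2-s]\}$, which is the elementary result.

\subsection{The two-loop insertion}

Let $f$ be the central line, and let the sides have $N_1$ and $N_2$ lines. On $M>0$ we can set
\begin{equation}
M=\begin{pmatrix}\lambda_1^2&-\rho\lambda_1\lambda_2\\-\rho\lambda_1\lambda_2&\lambda_2^2\end{pmatrix},
\qquad\lambda_1,\lambda_2>0,\quad|\rho|<1 .
\end{equation}
Then $\alpha_f=\rho\lambda_1\lambda_2$ and $U=\lambda_1^2\lambda_2^2(1-\rho^2)$. We put $\alpha_\ell=\lambda_1\xi_\ell$ on the first side and $\alpha_\ell=\lambda_2\xi_\ell$ on the second. The diagonal entries of $M$ give two linear relations,
\begin{equation}
\sum_{\text{side 1}}\xi_\ell=\lambda_1-\rho\lambda_2,\qquad
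\sum_{\text{side 2}}\xi_\ell=\lambda_2-\rho\lambda_1,
\label{lin}
\end{equation}
which eliminate one $\xi_\ell$ on each side. Let $x$ denote $\lambda_1,\lambda_2$ together with the remaining $\xi_\ell$. It has $n=N_1+N_2$ components. The map from $(\lambda_1,\lambda_2,\rho)$ to $(M_{11},M_{22},\alpha_f)$ has Jacobian $4\lambda_1^2\lambda_2^2$. Apart from a possible bridge, the measure is therefore $4\lambda_1^{N_1+1}\lambda_2^{N_2+1}\,d\rho\,d^nx$.

At fixed $\rho$, the vectors
\begin{equation}
\beta_1=\frac{B_1}{\lambda_1}=\sum_{\text{side 1}}\xi_\ell o_\ell+\rho\lambda_2o_f,\qquad
\beta_2=\frac{B_2}{\lambda_2}=\sum_{\text{side 2}}\xi_\ell o_\ell-\rho\lambda_1o_f
\end{equation}
are linear in $x$, and every $\alpha_\ell$ in the loops is quadratic in $x$. So the loop part of $V_j(i\nu)$ is a quadratic form in $x$:
\begin{equation}
Q_j=\sum_{\ell\in\text{sides},\,f}\alpha_\ell(m_\ell^2-o_\ell^2)
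+\frac{(\beta_1+\beta_2)^2}{2(1-\rho)}+\frac{(\beta_1-\beta_2)^2}{2(1+\rho)} .
\label{Q}
\end{equation}
The conditions $\lambda_1,\lambda_2>0$ and $\mathrm{sgn}\,\xi_\ell=\mathrm{sgn}(\ell-j)$ are linear, and define a polyhedral cone $\Delta_j(\rho)$. The range of $\rho$ is $T_j=(0,1)$ if $f>j$, and $T_j=(-1,0)$ if $f<j$. A bridge $\ell$ gives the factor $b_j=\mathrm{sgn}(\ell-j)/(m_\ell^2-o_\ell^2)$, and we put $b_j=1$ when there is none. Eq.~(\ref{cut}) now becomes
\begin{align}
I&=\frac{4\,\Gamma\big(\frac{3-D}2\big)}{\sqrt{\pi s}}\sum_{j=1}^r(-1)^{j-1}
\int_{-\infty}^\infty d\nu\,\Big(m_j^2+\frac{\nu^2}s\Big)^{\frac{D-3}2}
\int_{T_j}\frac{d\rho}{(1-\rho^2)^{D/2}}\;K_j(\nu,\rho),\label{main}\\
K_j(\nu,\rho)&=b_j\int_{\Delta_j(\rho)}d^nx\;\lambda_1^{N_1+1-D}\lambda_2^{N_2+1-D}\,e^{-Q_j(x)} .\nonumber
\end{align}

The kernel $K_j$ is of one-loop type. After triangulating the cone and integrating over the scale of $x$, it is a sum of Feynman-parameter integrals with a single quadratic denominator and powers of two linear forms.

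\subsection{Convergence}\label{conv}

We now prove the following statement.

\emph{There is $\kappa>0$ such that Eq.~(\ref{main}) holds for all three graphs in the domain (\ref{dom}), for $1<\Re D<2+\kappa$. The integral over $\rho$, and then the integral over $\nu$, converge absolutely and locally uniformly in $D$, $s$ and the masses.}

In particular, mass derivatives and the expansion in $\epsilon$ at $D=2-2\epsilon$ can be taken under the integral signs.

\emph{Positivity.} For $\beta=\beta_pp+\beta_qq$, write $|\beta|^2=\beta_p^2+\beta_q^2$. The terms containing $w=i\nu$ are purely imaginary. By Eq.~(\ref{dom}),
$\Re(m_\ell^2-o_\ell^2)=\Re(m_\ell^2-z_\ell^2m_j^2-u_\ell^2s)$
is negative for $\ell<j$ and positive for $\ell>j$. It thus has the sign of $\alpha_\ell$, and on $\Omega_j$
\begin{equation}
\Re V_j(i\nu)=\Re V_j(0)\ \ge\ c\sum_{\ell\ne j}|\alpha_\ell|
+c\,\frac{|\beta_1+\beta_2|^2}{1-\rho}+c\,\frac{|\beta_1-\beta_2|^2}{1+\rho}.
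\label{pos}
\end{equation}
We also have $\lambda_1^2,\lambda_2^2\le\sum_{\ell\ne j}|\alpha_\ell|$.

\emph{Absolute convergence.} We claim that
\begin{equation}
\int_{\Omega_j}d^7\alpha\;U^{-\sigma}e^{-\gamma\Re V_j(0)}<\infty
\qquad\text{for }0\le\sigma<\tfrac32,\ \gamma>0 .
\label{abs}
\end{equation}
Use as coordinates $\lambda_1,\lambda_2,\rho$ and the four $\alpha_\ell$ left after eliminating $\alpha_f$ and one line of each side. The density $U^{-\sigma}$ times the Jacobian is $4(\lambda_1\lambda_2)^{2-2\sigma}(1-\rho^2)^{-\sigma}$.

By Table~\ref{graphs}, the first side has two lines with different offsets $o_\ell$. Eliminate one of them and integrate over the other. The vector $\beta_2$ does not depend on this parameter, while $\beta_1$ is affine in it with slope of length at least $1/\lambda_1$. By Eq.~(\ref{pos}), this Gaussian integration gives a factor at most $C\lambda_1\sqrt{1-\rho^2}$. The first term of Eq.~(\ref{pos}) damps $\lambda_1$, $\lambda_2$ and the other parameters exponentially. What remains is integrable for $\sigma<3/2$, which proves Eq.~(\ref{abs}).

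Now take absolute values in the integral over $(\alpha,\tau,\nu)$ that led to Eq.~(\ref{cut}). The $\nu$ integration leaves Eq.~(\ref{abs}) multiplied by $\int_0^\infty d\tau\,\tau^{-\Re D/2}e^{-\tau\Re m_j^2}$. This is finite for $\Re D<2$. So each term of Eq.~(\ref{cones}) is separately integrable, and Fubini's theorem proves Eqs.~(\ref{cut}) and (\ref{main}) for $1<\Re D<2$.

\emph{Decay in $\nu$.} Let $1\le\Re D\le5/2$, and write $A_j(\nu)=\int\varphi\,e^{2i\nu R_{uz}}$ with $\varphi=U^{-D/2}e^{-V_j(0)}$.

The current through line $j$ is $-R_{uz}/\tau$. It is not identically zero, since line $j$ lies on a simple path between the external vertices, and the current follows that path when its parameters are small. As $R_{uz}$ is homogeneous of degree one, some derivative $\partial R_{uz}=\partial R_{uz}/\partial\alpha_{\ell_0}$ is also not identically zero. Hence
\begin{equation}
P=U\cdot(U^2\,\partial R_{uz})\cdot\prod_{\ell\ne j}\alpha_\ell
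\end{equation}
is a non-zero polynomial, and it vanishes on the boundary of $\Omega_j$. For $0<t<1$, split $\varphi$ with a smooth function of $P/t$ into a part supported in $|P|\le2t$ and a part supported in $|P|\ge t$.

For the first part we use the inequality of \cite{CW}: under a log-concave probability measure, the set where a fixed non-zero polynomial of degree $d$ has modulus below $t$ has measure $O(t^{1/d})$. We apply it to the density proportional to $e^{-c\sum|\alpha_\ell|}$. H\"older's inequality with exponent $11/10$, together with Eqs.~(\ref{pos}) and (\ref{abs}), then bounds the first part by $Ct^{\kappa_1}$ for some $\kappa_1>0$.

On the support of the second part, $1/U$ and $1/|\partial R_{uz}|$ are bounded by $t^{-1}$ times a polynomial in the $|\alpha_\ell|$. One integration by parts in $\alpha_{\ell_0}$ has no boundary terms. It bounds this part by $Ct^{-N}/|\nu|$ for some fixed $N$.

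Choosing $t=|\nu|^{-1/(N+1)}$ gives $|A_j(\nu)|\le C(1+|\nu|)^{-\kappa}$, with some $0<\kappa\le1/2$ that depends only on the graph. The weight in Eq.~(\ref{cut}) is $O(|\nu|^{\Re D-3})$. So the right side of Eq.~(\ref{main}) converges and is holomorphic for $1<\Re D<2+\kappa$. The identity extends to this strip by analytic continuation, which completes the proof.

\subsection{Tensor integrals and subtopologies}

To pass to $D=4-2\epsilon$ we use standard dimension shifts (compare \cite{BBKP}). Let $\mathcal S_D$ be the span of all mass derivatives of $I(D)$ over the field of rational functions of $D$, $s$ and the $m_\ell^2$. We need two known facts.
\begin{itemize}
\item[(i)] The integrals of one family span a finite-dimensional space over this field \cite{SP}.
\item[(ii)] An integral with a polynomial numerator is a linear combination of scalar integrals of the same graph, with raised propagator powers, in dimensions $D+2k$ with $k\ge0$ \cite{Tarasov}.
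\end{itemize}
Eq.~(\ref{schw}) gives $I(D-2)=\mathcal U(-\partial/\partial m_\ell^2)\,I(D)$, so $\mathcal S_{D-2}\subset\mathcal S_D$. The substitution $D\to D-2$ maps a basis of $\mathcal S_D$ to a basis of $\mathcal S_{D-2}$. By (i), the two spaces have the same finite dimension, so they coincide.

A subtopology is a special case of a numerator, in which some denominators cancel. By (ii), after projection on tensor structures, every integral $F$ of the family therefore satisfies
\begin{equation}
F(4-2\epsilon)=\sum_{\mathbf n}c_{\mathbf n}(\epsilon,s,m_\ell^2)\;\partial_{m^2}^{\mathbf n}\,I(2-2\epsilon),
\label{shift}
\end{equation}
with finitely many rational coefficients $c_{\mathbf n}$. All poles in $\epsilon$ are contained in these coefficients.

Inserting Eq.~(\ref{main}), we conclude that \emph{every Laurent coefficient of every integral in the three families is a finite combination of convergent two-fold integrals of the kernels $K_j$ and their derivatives in $\epsilon$ and in the masses.} This holds outside the algebraic set of kinematics on which the Laurent coefficients of the $c_{\mathbf n}$ are singular.

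\section{Non-Planar Insertion in Four Dimensions}

For the non-planar scalar graph, Eq.~(\ref{shift}) is not needed: Eq.~(\ref{main}) converges at $D=4$ itself. Here the order of the lines along the cycle matters. We number the lines $1,\dots,8$ as (12), (23), (34), (41), (15), (26), (35), (46).

For each $j$ the insertion is a double box, with sides $(a,b,d)$ and $(g,h,e)$ and central line $f$. Table~\ref{lines} identifies these lines. Their momenta are
\begin{equation}
a:\,k_1,\quad b:\,k_1+p,\quad d:\,k_1+q,\quad g:\,k_2+p,\quad h:\,k_2,\quad e:\,k_2+p-q,\quad f:\,k_1-k_2+q .
\end{equation}
The overall signs of $p$ and $q$ are immaterial, since they only reverse $\nu$.

\begin{table}[h]
\begin{tabular}{c|ccc|ccc|c|cc|c}
\hline\hline
$j$ & $a$ & $b$ & $d$ & $g$ & $h$ & $e$ & $f$ & $\mathrm{sgn}\,\xi_d$ & $\mathrm{sgn}\,\xi_e$ & $T_j$\\
\hline
1 & 5 & 7 & 4 & 6 & 8 & 2 & 3 & $+$ & $+$ & $(0,1)$\\
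2 & 6 & 8 & 1 & 7 & 5 & 3 & 4 & $-$ & $+$ & $(0,1)$\\
3 & 7 & 5 & 2 & 8 & 6 & 4 & 1 & $-$ & $+$ & $(-1,0)$\\
4 & 8 & 6 & 3 & 5 & 7 & 1 & 2 & $-$ & $-$ & $(-1,0)$\\
\hline\hline
\end{tabular}
\caption{The four insertions of the non-planar graph.}
\label{lines}
\end{table}

We take $x=(\lambda_1,\lambda_2,\xi_a,\xi_b,\xi_g,\xi_h)$, so that
\begin{align}
\xi_d&=\lambda_1-\rho\lambda_2-\xi_a-\xi_b, &
\beta_1&=\xi_b\,p+(\lambda_1-\xi_a-\xi_b)\,q,\nonumber\\
\xi_e&=\lambda_2-\rho\lambda_1-\xi_g-\xi_h, &
\beta_2&=(\xi_g+\xi_e)\,p-(\xi_e+\rho\lambda_1)\,q .
\label{xi}
\end{align}
The cone $\Delta_j(\rho)$ is the part of $\mathbb R_+^6$ where $\xi_d$ and $\xi_e$ have the signs in Table~\ref{lines}. With $p^2=s$, $q^2=m_j^2$ and $p\cdot q=i\nu$, Eq.~(\ref{Q}) reads
\begin{align}
Q_j={}&\lambda_1\big[\xi_am_a^2+\xi_b(m_b^2-s)+\xi_d(m_d^2-m_j^2)\big]
+\lambda_2\big[\xi_hm_h^2+\xi_g(m_g^2-s)+\xi_e(m_e^2-m_j^2-s+2i\nu)\big]\nonumber\\
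&+\rho\lambda_1\lambda_2(m_f^2-m_j^2)+\frac{\beta_1^2+\beta_2^2+2\rho\,\beta_1\cdot\beta_2}{1-\rho^2},
\label{Qnp}
\end{align}
and the kernel is $K_j=\int_{\Delta_j}d^6x\,(\lambda_1\lambda_2)^{4-D}e^{-Q_j}$. We bound it in two ways for $1\le\Re D\le4$.

\subsection{The end points in $\rho$}

By Eq.~(\ref{xi}), the variables $\xi_b,\xi_a,\xi_e,\xi_g,\xi_h$ are, in turn, linear combinations of the $\lambda$'s and the components of the $\beta$'s, with bounded coefficients. Hence, on $\Delta_j(\rho)$,
\begin{equation}
\sum_{\ell\ne j}|\alpha_\ell|+|\beta_1|^2+|\beta_2|^2\ge c\,|x|^2 ,
\label{coer}
\end{equation}
and Eq.~(\ref{pos}) gives $\Re Q_j\ge c|x|^2$.

For $j=1,2$ we have $\rho>0$ and $\xi_e>0$. The $p$ component of $\beta_1+\beta_2$ is then a sum of positive terms, $\xi_b+\xi_g+\xi_e$. Therefore
\begin{equation}
\Re Q_j\ge c|x|^2+c\,\frac{\xi_b^2+\xi_g^2+\xi_e^2}{1-\rho}.
\end{equation}
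For $j=3,4$ we have $\rho<0$. The $p$ component of $\beta_1-\beta_2$ is $\xi_b-\xi_g-\xi_e$, and the sum of its $p$ and $q$ components is $(1+\rho)\lambda_1-\xi_a-\xi_g$. Since $\xi_a,\xi_g>0$,
\begin{equation}
\Re Q_j\ge c|x|^2+c\,\frac{\xi_a^2+\xi_g^2+(\xi_b-\xi_g-\xi_e)^2}{1+\rho}.
\end{equation}
In each case the three linear forms in the numerator can be used as coordinates with unit Jacobian. Integrating over them gives
\begin{equation}
|K_j(\nu,\rho)|\le C(1-\rho^2)^{3/2}.
\label{b1}
\end{equation}

\subsection{Large $\nu$}

We first prove a general estimate. Let $\Delta\subset\mathbb R_+^6$ be a cone with at most eight facets, and let $Y$ and $Z$ be complex quadratic forms. Suppose that $Y$ has bounded coefficients, that $\Re Y\ge c|x|^2$ on $\Delta$, that $\Re Z\ge0$ on all of $\mathbb R^6$, and that $\det Z\ne0$. Then, for $0<\vartheta<1$ and bounded $\zeta$ with $\Re\zeta\ge0$,
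\begin{equation}
\Big|\int_\Delta d^6x\,(x_1x_2)^\zeta e^{-Y-Z}\Big|\le C\,|\det Z|^{-\vartheta/2},
\label{gauss}
\end{equation}
with $C$ independent of $Z$ and $\Delta$.

To see this, cut $\Delta$ into a bounded number of simplicial cones $x=\sum_\mu t_\mu y_\mu$, $t_\mu>0$. Normalize each generator $y_\mu$ to have coordinate sum one, so that $|\det y|\le1$. Insert a smooth dyadic partition of unity in each $t_\mu$. This splits $(x_1x_2)^\zeta e^{-Y}$ into pieces $F_{\mathbf k}$, $\mathbf k\in\mathbb Z^6$, supported in $2^{k_\mu-1}\le t_\mu\le2^{k_\mu+1}$.

The forms $x_1$ and $x_2$ are non-negative combinations of the $t_\mu$, so $0\le t_\mu\partial_{t_\mu}\ln x_{1,2}\le1$. In the variables $2^{-k_\mu}t_\mu$, all derivatives of $F_{\mathbf k}$ up to order seven are therefore bounded by $E_{\mathbf k}=C\exp(-c\,4^{\max k_\mu})$. It follows that $F_{\mathbf k}=\int d^6\omega\,\hat F_{\mathbf k}(\omega)e^{i\omega\cdot x}$ with $\int|\hat F_{\mathbf k}|\le CE_{\mathbf k}$, because this norm is invariant under linear changes of variables.

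Now $\Re Z\ge0$ implies $\Re Z^{-1}\ge0$. So the Gaussian integral of $e^{-Z+i\omega\cdot x}$ over $\mathbb R^6$, defined as the limit from $\Re Z>0$, has modulus at most $\pi^3|\det Z|^{-1/2}$. This bounds $|\int F_{\mathbf k}e^{-Z}|$ by $CE_{\mathbf k}|\det Z|^{-1/2}$. The volume of the support also bounds it by $CE_{\mathbf k}2^{\sum k_\mu}$. The weighted geometric mean of the two bounds is $CE_{\mathbf k}2^{(1-\vartheta)\sum k_\mu}|\det Z|^{-\vartheta/2}$. Its sum over $\mathbf k$ converges, which proves Eq.~(\ref{gauss}).

We apply this with $\zeta=4-D$, $c_0=\frac12\Re s$, and
\begin{equation}
Z=\frac{\beta_1^2+\beta_2^2+2\rho\,\beta_1\cdot\beta_2}{1-\rho^2}-c_0\big(|\beta_1|^2+|\beta_2|^2\big)+2i\nu\lambda_2\xi_e,
\qquad Y=Q_j-Z .
\end{equation}
Since $1/(1\mp\rho)\ge1/2$ and $\Re m_j^2>\Re s$, we have $\Re Z\ge0$ everywhere. The form $Y$ does not depend on $\nu$ and has coefficients bounded in $\rho$. It satisfies $\Re Y\ge c|x|^2$ on the cone by the sign argument for Eq.~(\ref{pos}) and by Eq.~(\ref{coer}).

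The map from $x$ to $(\beta_{1p},\beta_{1q},\beta_{2p},\beta_{2q},\lambda_2,\xi_e)$ has Jacobian $\pm\rho$. In the variables $(\beta_1\pm\beta_2)/\sqrt2$ and $(\lambda_2,\xi_e)$, the form $Z$ splits into three $2\times2$ blocks. Therefore
\begin{equation}
\det Z=\frac{\rho^2\nu^2}{(1-\rho^2)^2}\prod_\pm\Big[\nu^2+\big(s-c_0(1\pm\rho)\big)\big(m_j^2-c_0(1\pm\rho)\big)\Big].
\end{equation}
For $|\nu|$ above a fixed constant, Eq.~(\ref{gauss}) gives
\begin{equation}
|K_j(\nu,\rho)|\le C\left(\frac{1-\rho^2}{|\rho|\,|\nu|^3}\right)^{\vartheta}.
\label{b2}
\end{equation}

\subsection{Result}

Take $\vartheta=14/15$, and combine Eqs.~(\ref{b1}) and (\ref{b2}) with weights $1/4$ and $3/4$. For large $|\nu|$, the integrand of Eq.~(\ref{main}) is then at most
\begin{equation}
C\,|\nu|^{-11/10}\,|\rho|^{-7/10}\,(1-\rho^2)^{-37/40}.
\end{equation}
For bounded $\nu$ it is at most $C(1-\rho^2)^{-1/2}$, by Eq.~(\ref{b1}). Both bounds are integrable.

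The sum of double integrals in Eq.~(\ref{main}) is thus holomorphic for $1<\Re D<4$ and continuous up to $D=4$. So is $I/\Gamma\big(\frac{3-D}2\big)$. The identity, already proved for $\Re D<2$, therefore holds at $D=4$, where $\Gamma(-\frac12)=-2\sqrt\pi$.

At $D=4$ the powers of $\lambda_1$ and $\lambda_2$ disappear. Triangulate $\Delta_j(\rho)$ into simplicial cones $\sigma$, spanned by extreme rays $y_1^\sigma,\dots,y_6^\sigma$. The $2\times2$ minors of the relations (\ref{lin}) are $0$, $\pm1$, $\pm\rho$ and $\pm(1-\rho^2)$. They keep their signs on $T_j$, so one triangulation, with rays rational in $\rho$, serves the whole interval. Let $G^\sigma$ be the matrix of $Q_j$ in the basis $y^\sigma$. Integrating over the scale of $x$, we obtain
\begin{equation}
I_{\rm NP}=-\frac4{\sqrt s}\sum_{j=1}^4(-1)^{j-1}\int_{-\infty}^\infty d\nu\,\sqrt{m_j^2+\frac{\nu^2}s}
\int_{T_j}\frac{d\rho}{(1-\rho^2)^2}\sum_\sigma|\det y^\sigma|\;I_6(G^\sigma),
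\label{np}
\end{equation}
where
\begin{equation}
I_6(G)=2\int_{t_\mu>0}d^6t\;\frac{\delta(1-\sum_\mu t_\mu)}{(t^TG\,t)^3}
\end{equation}
is the one-loop hexagon in six dimensions.

\emph{Eq.~(\ref{np}) holds throughout the domain (\ref{dom}), and its double integrals converge absolutely.} The value for any real $s$ and any eight real masses follows from Eq.~(\ref{phys}). Since convergence is locally uniform in the masses, raised propagator powers are obtained by differentiating the integrand.

The hexagon is known in closed form. For Euclidean kinematics, $\sqrt{|\det G|}\,I_6(G)/2$ is the volume of a hyperbolic five-simplex \cite{DD}, and this volume is an explicit combination of polylogarithms of weight three with algebraic arguments \cite{Rudenko,RSVV}. Our matrices lie in the convex set where $\Re\,t^TGt>0$ for non-zero $t\ge0$. This set contains the Euclidean region, and $I_6$ is holomorphic on it, so the continuation is unique. The integrand of Eq.~(\ref{np}) is therefore a sum of algebraic functions times polylogarithms of weight three.

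\section{Conclusion}

We have extended the dispersive insertion approach to all three-loop self-energy families with arbitrary masses. A signed decomposition of the Schwinger parameters opens one loop at the cost of one integration, and the two-loop insertion costs one more. The general three-loop case thus needs as many integrations as the equal-mass two-loop example of \cite{AB}, instead of the five of the general representation \cite{HHM}. This covers the Mercedes and non-planar families left open in \cite{TVID}, and for the non-planar scalar graph it gives the explicit four-dimensional formula (\ref{np}).

Some limitations remain. We have established a polylogarithmic integrand only for that graph and its mass derivatives at order $\epsilon^0$; in general the kernels are the one-loop type integrals of Eq.~(\ref{main}). The reduction (\ref{shift}) assumes generic kinematics, and the limit in Eq.~(\ref{phys}) is taken after integration. The formulas have not been implemented numerically. Finally, the four-particle cuts involve the K3 surfaces of the three-loop banana graph \cite{BKV}. We therefore expect that a single integral of polylogarithms cannot suffice, but we have not proved this.

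\end{document}
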